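\documentclass[11pt]{amsart}
\usepackage[margin=1.45in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\E}{\mathsf{E}}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{An elementary approach to $0$-abelian categories}
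\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the principal theorems of Gulisz on $0$-abelian categories. One split exact sequence yields both the characterization of these categories by $0$-kernels and $0$-cokernels and the $0$-abelian version of Auslander's conjecture on direct summands of extension functors. The latter is obtained in a sharper form, and with no assumption of coherence or of finite global dimension. We also recover the not so long exact sequence, the analogue of the Hilton-Rees theorem and the correspondence with semi-hereditary rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section.1}

The purpose of this paper is to simplify the proofs of the principal results of \cite{Gulisz0}. We first recall what they say.

Jasso defined $n$-abelian categories for $n \geqslant 1$ in \cite{Jasso}. Gulisz rewrote their axioms in terms of finitely presented functors in \cite{GuliszN}, and was led in \cite{Gulisz0} to a definition for $n = 0$. An additive and idempotent complete category $\C$ is \textit{$0$-abelian} if $\mod \C$ and $\mod \C^{\op}$ are abelian categories of global dimension at most $1$. A \textit{$0$-kernel} of a morphism $f$ is a monomorphism $g$ such that $f = gh$ for some split epimorphism $h$, and \textit{$0$-cokernels} are defined dually. A \textit{bimorphism} is a morphism that is both monic and epic. When $\C$ is $0$-abelian and has enough injectives, Gulisz also constructs a bifunctor $\E_{\C}(-,-)$ that plays the role of $\Ext^{1}$. Its definition is recalled in Section \ref{section.3}. The following statement gathers \cite[Theorems 2.2, 4.14, 4.10, 4.16 and 5.4]{Gulisz0}, in this order.

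\begin{theorem}[Gulisz]\label{theorem.main}
In items \textup{(b)}, \textup{(c)} and \textup{(d)}, let $\C$ be a $0$-abelian category with enough injectives.
\begin{enumerate}
\item[(a)] The $0$-abelian categories are exactly the additive categories in which every morphism has a $0$-kernel and a $0$-cokernel.
\item[(b)] For each direct summand $F$ of $\E_{\C}(-,X)$, there is a bimorphism $h : X \to V$ such that $F \simeq \E_{\C}(-,V)$ and $\E_{\C}(-,h)$ is a split epimorphism.
\item[(c)] Each bimorphism $X \to Y$ gives rise to an exact sequence
\[ 0 \to \C(-,X) \to \C(-,Y) \to \E_{\C}(-,X) \to \E_{\C}(-,Y) \to 0. \]
\item[(d)] The functor $X \mapsto \E_{\C}(-,X)$ induces a fully faithful additive functor from the injectively stable category $\overline{\C}$ to $\mod \C$.
\item[(e)] The assignment $\Lambda \mapsto \proj \Lambda$ is a bijection from semi-hereditary rings, up to Morita equivalence, to $0$-abelian categories with an additive generator, up to equivalence.
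\end{enumerate}
\end{theorem}

Item (a) is the foundation of the theory. Item (b) is the analogue of a conjecture of Auslander on direct summands of the functors $\Ext^{1}(-,A)$ on an abelian category. That conjecture fails in general \cite{Auslander69}, but it was proved under a finiteness assumption on homological dimension by Auslander \cite[Proposition 4.7]{Auslander66}, in the presence of countable powers by Freyd \cite{FreydSplitting}, and for length categories by Martsinkovsky \cite{Martsinkovsky}.

Let us explain where the simplification lies. In \cite{Gulisz0}, item (a) is proved by constructing kernels in $\C$ and then invoking the theorem that $\mod \C$ is abelian when $\C$ has weak kernels \cite[Theorem 1.4]{FreydRep}. The proof of (b) uses the bound on the global dimension, a characterization of effaceable functors \cite[Proposition 3.1]{Gulisz0}, the snake lemma and \cite[Lemma 4.9]{Gulisz0}. This last lemma, on which (c) also depends, is proved by a diagram chase that requires $\C(-,I)$ to be injective in $\mod \C$ for every injective $I \in \C$ \cite[Proposition 4.1]{Gulisz0}. We use none of these results. Their place is taken by Lemma \ref{lemma.split}, which splits one short exact sequence, and Lemma \ref{lemma.bimorphism}, which uses only the definition of an injective object.

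In Section \ref{section.2}, we deduce (a) from Lemma \ref{lemma.split}.

In Section \ref{section.3}, we prove (b), (c) and (d) for every additive and idempotent complete category in which each object has a bimorphism to an injective object. Such a category need not be $0$-abelian. As in \cite{Gulisz0}, the object $V$ in (b) represents a submodule of a representable functor. What differs is that we treat $F$ and its complement together. Lemma \ref{lemma.split} then produces $V$ with no homological hypothesis, and shows in addition that $V$ is a direct summand of the sum of $X$ and an injective object.

In Section \ref{section.4}, we deduce (e) from (a). For (d) and (e), whose original proofs are already short, we claim no new idea. They are included so that the whole of Theorem \ref{theorem.main} is proved here.

\subsection{Conventions and preliminaries}

Throughout, $\C$ is an additive category. A \textit{module} is an additive contravariant functor from $\C$ to abelian groups, and $\mod \C$ is the category of finitely presented modules. Submodules, sums, intersections and quotients are formed objectwise, so $\C$ need not be small. If $\mod \C$ is abelian, then its kernels and cokernels are the objectwise ones. Injective objects of $\C$ are understood with respect to all monomorphisms.

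For $f : X \to Y$ in $\C$, we write $[f] \subseteq \C(-,Y)$ for the image of $\C(-,f)$. It consists of the morphisms that factor through $f$. We freely use the following consequences of the Yoneda lemma. Representable modules are projective. A submodule of $\C(-,Y)$ is finitely generated if and only if it is of the form $[f]$, and it is representable if and only if it is of the form $[g]$ with $g$ a monomorphism. If $\C$ is idempotent complete, then direct summands of representable modules are representable.

The next lemma is classical: it is the argument behind Schanuel's lemma.

\begin{lemma}\label{lemma.split}
Let $a : P \to Q$ be a morphism of modules and $S$ a submodule of $Q$. If $T = a(P) + S$ is representable, then $P \oplus S \simeq a^{-1}(S) \oplus T$. In particular, two submodules $K$ and $K'$ of a module whose sum is representable satisfy
\[ K \oplus K' \simeq (K \cap K') \oplus (K + K'). \]
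\end{lemma}

\begin{proof}
The epimorphism $P \oplus S \to T$ given by $(p,s) \mapsto a(p) - s$ has kernel isomorphic to $a^{-1}(S)$, and it splits because $T$ is projective. For the second claim, let $a$ be the inclusion of $K$ and let $S = K'$.
\end{proof}

\section{The axioms of \texorpdfstring{$0$}{0}-abelian categories}\label{section.2}

In this section, we prove Theorem \ref{theorem.main}(a). The two sides of the definition can be treated separately, and each amounts to the condition that defines a semi-hereditary ring, which is item (b) below.

\begin{proposition}\label{proposition.axioms}
For an additive category $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] Every morphism in $\C$ has a $0$-kernel.
\item[(b)] Finitely generated submodules of representable modules are representable.
\item[(c)] $\C$ is idempotent complete, $\mod \C$ is abelian and $\gldim (\mod \C) \leqslant 1$.
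\end{enumerate}
\end{proposition}

\begin{proof}
The equality $[f] = [g]$ means that $f = gh$ and $g = fs$ for some $h$ and $s$. When $g$ is monic and $f = gh$, the equation $g = fs$ is equivalent to $hs = 1$. So a $0$-kernel of $f$ is the same as a monomorphism $g$ with $[f] = [g]$, and (a) is equivalent to (b).

Assume (a) and (b). If an idempotent is written as $gh$ with $g$ monic and $h$ split epic, then $ghgh = gh$ forces $hg = 1$. Thus $\C$ is idempotent complete. By (b), each object of $\mod \C$ is a quotient $P/R$ with $P$ and $R$ representable. A morphism $\alpha : P/R \to Q/S$ between two such quotients lifts to some $a : P \to Q$, and
\[ \Coker \alpha = Q/(a(P) + S), \qquad \Ker \alpha = a^{-1}(S)/R. \]
The module $a(P) + S$ is representable by (b). Hence $a^{-1}(S)$ is a direct summand of $P \oplus S$, by Lemma \ref{lemma.split}, and is representable as well. Therefore $\mod \C$ is closed under kernels and cokernels, so it is abelian, and each $P/R$ has projective dimension at most $1$.

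Assume (c), and let $f : X \to Y$. As $\C(-,Y)/[f]$ has projective dimension at most $1$, the module $[f]$ is projective in $\mod \C$. It is then a direct summand of $\C(-,X)$, hence representable, and (b) holds.
\end{proof}

Theorem \ref{theorem.main}(a) is Proposition \ref{proposition.axioms} applied to $\C$ and to $\C^{\op}$.

\section{Categories with enough injectives or projectives}\label{section.3}

We now turn to the bifunctor $\E_{\C}(-,-)$. After recalling its construction from \cite[Subsection 4.2]{Gulisz0}, we show that bimorphisms induce nothing more than projections between quotients of one representable module. Items (b) and (c) of Theorem \ref{theorem.main} follow at once.

\subsection{Their extension bifunctor}

Let us call a bimorphism $\eta : X \to I$ with $I$ injective a \textit{hull} of $X$. Any morphism $u$ from $X$ to an injective object can be written as $u = t\eta$ for exactly one $t$: it exists because $\eta$ is monic, and it is unique because $\eta$ is epic. Consequently, if $u$ is also a hull, then $t$ is an isomorphism.

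For the rest of this section, we assume only that
\begin{equation}\tag{H}\label{H}
\text{$\C$ is additive and idempotent complete, and every object has a hull.}
\end{equation}
This holds if $\C$ is $0$-abelian with enough injectives. Indeed, by Theorem \ref{theorem.main}(a), a monomorphism from $X$ to an injective object factors as $rs$ with $s$ epic and $r$ split monic. Then $s$ is also monic, and its target is a retract of an injective object, so $s$ is a hull.

Choose a hull $\eta_{X} : X \to X_{\I}$ for each $X$. For $f : X \to Y$, let $f_{\I} : X_{\I} \to Y_{\I}$ be the unique morphism with $f_{\I}\eta_{X} = \eta_{Y}f$. Define
\[ \E_{\C}(-,X) = \C(-,X_{\I})/[\eta_{X}], \]
and let $\E_{\C}(-,f)$ be induced by $\C(-,f_{\I})$. This is an additive functor $\C \to \mod \C$.

\begin{lemma}\label{lemma.bimorphism}
A morphism $h : X \to V$ is a bimorphism if and only if $\eta_{X} = gh$ for some monomorphism $g : V \to X_{\I}$. In this case, $h_{\I}$ is invertible and induces an isomorphism $\C(-,X_{\I})/[g] \simeq \E_{\C}(-,V)$, under which $\E_{\C}(-,h)$ is the projection
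\[ \C(-,X_{\I})/[\eta_{X}] \to \C(-,X_{\I})/[g]. \]
\end{lemma}

\begin{proof}
If $h$ is a bimorphism, then $\eta_{V}h$ is a hull of $X$, so $h_{\I}$ is invertible and we can take $g = h_{\I}^{-1}\eta_{V}$.

Conversely, let $\eta_{X} = gh$ with $g$ monic. Since $\eta_{X}$ is epic, $g$ is a hull of $V$, so $tg = \eta_{V}$ for an isomorphism $t$. Composing with $h$ shows that $t = h_{\I}$. Thus $\C(-,h_{\I})$ is an isomorphism that carries $[g]$ onto $[\eta_{V}]$, which gives the description of $\E_{\C}(-,h)$. Finally, $h$ is monic because $\eta_{X}$ is. It is epic because $uh = 0$, for $u : V \to W$, implies $u_{\I}h_{\I} = 0$, then $\eta_{W}u = u_{\I}\eta_{V} = 0$, and then $u = 0$.
\end{proof}

\subsection{Their direct summands and exact sequences}

The following result contains Theorem \ref{theorem.main}(b).

\begin{theorem}\label{theorem.summands}
Assume \eqref{H}, and let $\E_{\C}(-,X) = F \oplus F'$. There are bimorphisms $h : X \to V$ and $h' : X \to V'$ and isomorphisms $\E_{\C}(-,V) \simeq F$ and $\E_{\C}(-,V') \simeq F'$ under which $\E_{\C}(-,h)$ and $\E_{\C}(-,h')$ are the two projections. Moreover,
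\[ V \oplus V' \simeq X \oplus X_{\I}. \]
\end{theorem}

\begin{proof}
Let $K$ and $K'$ be the kernels of the epimorphisms from $\C(-,X_{\I})$ onto $F$ and $F'$. Then $K \cap K' = [\eta_{X}] \simeq \C(-,X)$ and $K + K' = \C(-,X_{\I})$, so Lemma \ref{lemma.split} gives
\[ K \oplus K' \simeq \C(-,X \oplus X_{\I}). \]
Hence $K$ is representable, say $K = [g]$ with $g : V \to X_{\I}$ monic. As $[\eta_{X}] \subseteq K$, we have $\eta_{X} = gh$ for some $h$. By Lemma \ref{lemma.bimorphism}, $h$ is a bimorphism and $\E_{\C}(-,h)$ is the projection onto $\C(-,X_{\I})/K \simeq F$. The same argument for $K'$ gives $h'$, and the displayed isomorphism says that $V \oplus V' \simeq X \oplus X_{\I}$.
\end{proof}

The supplement on quotients in the footnote to \cite[Theorem 4.14]{Gulisz0} is obtained in the same way. If $\C$ is $0$-abelian and $F \in \mod \C$ is any quotient of $\E_{\C}(-,X)$, then the kernel $K$ of $\C(-,X_{\I}) \to F$ is representable by Proposition \ref{proposition.axioms}, and Lemma \ref{lemma.bimorphism} gives $F \simeq \E_{\C}(-,V)$ with $V_{\I} \simeq X_{\I}$.

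Next, we prove Theorem \ref{theorem.main}(c), the \textit{not so long exact sequence}.

\begin{theorem}\label{theorem.sequence}
Assume \eqref{H}. For every bimorphism $f : X \to Y$, there is an exact sequence
\[ 0 \to \C(-,X) \xrightarrow{\C(-,f)} \C(-,Y) \to \E_{\C}(-,X) \xrightarrow{\E_{\C}(-,f)} \E_{\C}(-,Y) \to 0. \]
\end{theorem}

\begin{proof}
Write $\eta_{X} = gf$ as in Lemma \ref{lemma.bimorphism}, and put $P = \C(-,X_{\I})$. By that lemma, the desired sequence is
$0 \to [\eta_{X}] \to [g] \to P/[\eta_{X}] \to P/[g] \to 0$.
\end{proof}

Condition \eqref{H} is strictly weaker than being $0$-abelian with enough injectives. For example, in the category of torsion-free abelian groups of finite rank, the monomorphisms are the injective maps and $X \to X \otimes \mathbb{Q}$ is a hull. On the other hand, a surjection with a $0$-kernel must split, and the addition map $\mathbb{Z}[1/2] \oplus \mathbb{Z}[1/3] \to \mathbb{Z}[1/6]$ is a surjection that does not.

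\subsection{Their stable categories}

Let $\overline{\C}$ be the quotient of $\C$ by the morphisms that factor through an injective object. Theorem \ref{theorem.main}(d), which is modeled on the theorem of Hilton and Rees \cite{HiltonRees}, is contained in the next statement. The argument is essentially that of \cite[Theorem 4.16]{Gulisz0}.

\begin{theorem}\label{theorem.HR}
Assume \eqref{H}. The rule $f \mapsto \E_{\C}(-,f)$ induces isomorphisms
\[ \overline{\C}(X,Y) \simeq \Hom(\E_{\C}(-,X),\E_{\C}(-,Y)), \]
natural in $X$ and $Y$.
\end{theorem}

\begin{proof}
By the Yoneda lemma, a morphism $\E_{\C}(-,X) \to \E_{\C}(-,Y)$ is induced by some $t : X_{\I} \to Y_{\I}$ such that $t\eta_{X} = \eta_{Y}f$ for some $f$, that is, by some $f_{\I}$. It vanishes if and only if $f_{\I} = \eta_{Y}s$ for some $s : X_{\I} \to Y$. As $\eta_{X}$ is epic and $\eta_{Y}$ is monic, this equation is equivalent to $f = s\eta_{X}$. Such an $s$ exists exactly when $f$ factors through an injective object. Naturality holds because $X \mapsto \E_{\C}(-,X)$ is a functor.
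\end{proof}

Passing to $\C^{\op}$ gives the corresponding results for the functors $\E_{\C}(X,-)$. They hold in every additive and idempotent complete category in which each object receives a bimorphism from a projective object, and in particular in every $0$-abelian category with enough projectives.

\section{Categories with additive generators}\label{section.4}

It remains to prove Theorem \ref{theorem.main}(e). For a ring $\Lambda$, let $\proj \Lambda$ be the category of finitely generated projective right $\Lambda$-modules. The ring is \textit{right semi-hereditary} if finitely generated submodules of projective right $\Lambda$-modules are projective, and \textit{semi-hereditary} if both $\Lambda$ and $\Lambda^{\op}$ have this property. An \textit{additive generator} of $\C$ is an object $X$ such that every object is a direct summand of some $X^{n}$.

\begin{proposition}\label{proposition.rings}
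A ring $\Lambda$ is semi-hereditary if and only if $\proj \Lambda$ is $0$-abelian.
\end{proposition}

\begin{proof}
Since $\Lambda \in \proj \Lambda$, the monomorphisms of $\proj \Lambda$ are the injective maps. So a morphism has a $0$-kernel exactly when its image is projective. Up to isomorphism, these images are the finitely generated submodules of projective $\Lambda$-modules, because any such submodule embeds in a free module of finite rank. Hence $\proj \Lambda$ has $0$-kernels if and only if $\Lambda$ is right semi-hereditary. The duality $\Hom_{\Lambda}(-,\Lambda)$ between $\proj \Lambda$ and $\proj \Lambda^{\op}$ gives the corresponding statement for $0$-cokernels, and Theorem \ref{theorem.main}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.main}\textup{(e)}]
If $\C$ is idempotent complete with additive generator $X$, then $\C(X,-) : \C \to \proj \End(X)$ is an equivalence. Indeed, it restricts to an equivalence from the objects $X^{n}$ to the free modules of finite rank, and both categories are obtained from these by splitting idempotents. By Morita's theorem \cite[\S 18]{Lam}, a ring $\Gamma$ is Morita equivalent to $\Lambda$ if and only if $\Gamma \simeq \End(P)$ for an additive generator $P$ of $\proj \Lambda$, hence if and only if $\proj \Gamma$ and $\proj \Lambda$ are equivalent. So $\Lambda \mapsto \proj \Lambda$ and $\C \mapsto \End(X)$ are inverse bijections between Morita classes of rings and equivalence classes of additive and idempotent complete categories with an additive generator. By Proposition \ref{proposition.rings}, they restrict to the asserted bijection.
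\end{proof}

\end{document}
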